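# Height and shape of non-symmetric doubly localized rogue waves of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Guo, Zhang and Chabchoub obtained non-symmetric rogue waves of the nonlinear Schrödinger equation from the Manakov system and analysed them up to third order. We prove that these waves are non-symmetric at every order $n\ge2$, and that their height over the whole $(x,t)$-plane is $(8+o(1))\,n/\log n$, against $2n+1$ for the symmetric waves. A peak of this height forms at $x\sim(\log n)^2/(16n)$, and its limiting profile is a sech soliton. The results extend to a family that joins the symmetric waves to the non-symmetric ones. They also give the sharp asymptotic height of the small rogue waves of infinite order of Bilman and Miller.

## 1. Introduction

Rational solutions of the focusing nonlinear Schrödinger equation (NLS)

$$iq_t+q_{xx}+2|q|^2q=0 \tag{1}$$

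are standard models of rogue waves (RWs). The Peregrine breather [1] begins the hierarchy of symmetric Akhmediev–Peregrine (AP) solutions [2], whose $n$th member has height $2n+1$ on a unit background (see [3] and its references). The AP solutions belong to multi-parameter families [4, 5], which split into arrays of Peregrine breathers when a parameter is large [6].

He, Guo, Zhang and Chabchoub [7] singled out another hierarchy, with one dominant peak but no spatial symmetry. They gave a determinant formula for order $n$, found the heights $3$, $4.695$ and $6.269$ for $n=1,2,3$, and produced the second-order wave in a flume. The behaviour beyond third order was left open.

Much has since been proved about large orders. Bilman, Ling and Miller [8] showed that the AP peak, divided by $n$, converges to a *rogue wave of infinite order*. A one-parameter family $\Psi_\varepsilon$ of such limits arises from multiple-pole solitons [9] and from Darboux transformations (DTs) of general backgrounds [10]; see [11–13] for its further theory. The waves of [7] correspond to the degenerate value $\varepsilon=0$. There the limit is identically zero, so this theory gives neither their height nor their shape.

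The closest earlier work is that of Bilman and Miller [14], who let $\varepsilon\to0$ *after* $n\to\infty$. In logarithmically rescaled coordinates they found an elliptic wave bordered by sech pulses. The logarithmic scales and the sech profile below are the counterparts of theirs. Their results concern infinite order, and hold on compact sets, near a boundary curve, or in $L^2$ at a fixed rescaled time.

In this work we treat the rational solutions themselves and determine their supremum over all of space-time, with the sharp constant. The main new step is a constraint on the position of any point at which the wave is high. It comes from a differential equation in the spectral parameter, of the kind used for $\Psi_\varepsilon$ in [8, 11]. Here the coefficient of that equation has a pole of high order, but we show that it is close to a cubic polynomial. Bounding an amplitude through a polynomial Lax matrix is an idea from finite-gap theory [15]; see also [16].

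Section 2 introduces the eigenfunctions. Section 3 constructs the RWs, proves their asymmetry and states the large-order theorems, which are proved in section 4. Section 5 concludes.

## 2. Vector eigenfunctions for a family of rogue waves

Let $\sigma_k$ be the Pauli matrices and write $q=e^{2it}v$. After the gauge factor $e^{it\sigma_3}$ is removed, the spatial Lax equation of (1) is

$$\Phi_x=\Omega_v\Phi,\qquad \Omega_v=\begin{pmatrix}p&v\\-\bar v&-p\end{pmatrix},\qquad \lambda=ip. \tag{2}$$

For the seed $v=1$ the temporal equation is $\Phi_t=2\lambda\Omega_1\Phi$. Put

$$p=\cosh w,\qquad u=\sinh w,\qquad \theta=x+2\lambda t,\qquad \vartheta=u\theta-\tfrac12\beta w,$$

where $0\le\beta\le1$. Both equations are solved by

$$\Phi=\begin{pmatrix}f\\g\end{pmatrix}=\frac1u\begin{pmatrix}\sinh(w/2+\vartheta)\\ \sinh(w/2-\vartheta)\end{pmatrix}. \tag{3}$$

This vector is even in $w$, so it is analytic for $\operatorname{Re}p\ge0$. At $\lambda=i$ we have $f+g=1$, and the Taylor coefficients of $\Phi$ there are polynomials in $x,t$.

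For $\beta=1$,

$$f=\frac{\sinh u\theta}{u},\qquad g=\frac{\sinh(w-u\theta)}{u}.$$

The Manakov eigenfunction of [7], with $K_1=1$, $K_2=-1$, $K_3=0$, $a=0$ and $c_1^2+c_2^2=1$, is then $2u\,(f,c_1g,c_2g)^T$. A constant rotation of the last two components reduces the $3\times3$ DT of [7] to the $2\times2$ DT used below. Hence **$\beta=1$ gives the waves of [7]**, while $\beta=0$ gives the AP solutions. All our results transfer to the Manakov solutions $(q_1,q_2)=(c_1,c_2)\,q$.

We also need the dependence of $\Phi$ on $\lambda$. The vector $u\Phi$, as a function of independent variables $\vartheta$ and $w$, satisfies

$$\partial_\vartheta(u\Phi)=\Omega_1\Phi,\qquad \partial_w(u\Phi)=\tfrac12(p+\sigma_1)\Phi .$$

Since $d\vartheta/dw=px+2it(2p^2-1)-\beta/2$ and $u^2=-(\lambda^2+1)$, the chain rule gives

$$i(\lambda^2+1)\Phi_\lambda=\Big(F_0-\frac{i\lambda}2\Big)\Phi,\qquad F_0=\Big(s-\frac{i\beta}2\Big)H-\frac{\sigma_1}2, \tag{4}$$

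where

$$s(\lambda)=4t\lambda^2+x\lambda+2t,\qquad H=i\Omega_1=\lambda\sigma_3-\sigma_2,\qquad H^2=\lambda^2+1.$$

## 3. Rogue wave solutions of arbitrary order

### 3.1. Finite-order rogue wave solutions

We use the generalized DT of Guo, Ling and Liu [4]. Set

$$b=\frac{\lambda-i}{\lambda+i}=\frac{p-1}{p+1},\qquad B=b^n,\qquad \Phi_0=\Phi.$$

Let $\Pi_j$ be the orthogonal projector onto $\Phi_{j-1}|_{\lambda=i}$, and define

$$G_j=I-\Pi_j+b\,\Pi_j,\qquad \Phi_j=b^{-1}G_j\Phi_{j-1}.$$

Each $\Phi_j$ is analytic at $\lambda=i$. It is nonzero there, because $\Pi_j\Phi_j=\Phi_{j-1}$ at that point. The Darboux matrix $G=G_n\cdots G_1$ satisfies

$$G\Phi=B\Phi_n,\qquad \det G=B,\qquad G(\lambda)^{-1}=G(\bar\lambda)^\dagger,\qquad G=I-\frac Ap+O(p^{-2}), \tag{5}$$

with $A=2\sum_j\Pi_j$. For $\operatorname{Im}\lambda\ge0$ we have $\|G\|\le1$ and $\|G^{-1}\|\le|B|^{-1}$.

By the Darboux theorem,

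$$q^{[n]}_\beta=e^{2it}v,\qquad v=1+2A_{12}, \tag{6}$$

solves (1), and $G_x=\Omega_vG-G\Omega_1$. The function $v$ is rational and regular on $\mathbb R^2$.

As $x\to\pm\infty$,

$$\Pi_j\to\tfrac12\big(I+(-1)^j\sigma_1\big),\qquad v\to(-1)^n. \tag{7}$$

This follows by induction. The vector $\Phi_{j-1}|_{\lambda=i}$ is a rational solution of (2) with $p=1$ and a potential tending to $(-1)^{j-1}$. Its leading coefficient at infinity lies in the kernel of the limiting matrix, which is spanned by $(1,(-1)^j)^T$.

Define the height $M$ and the asymmetry parameter $L$ by

$$M=M_n(\beta)=\sup_{(x,t)\in\mathbb R^2}|q^{[n]}_\beta(x,t)|,\qquad L=\beta\log n.$$

By (6) and (7), $1\le M\le2n+1$.

**Theorem 1.** *Let $n\ge2$ and $0<\beta\le1$. Then $|q^{[n]}_\beta|<2n+1$ everywhere, and there is no $x_0$ about which $|q^{[n]}_\beta(\cdot,0)|$ is even.*

*Proof.* We first show that there is no point $(x,t)$ at which $G$ commutes with $\sigma_1$ for all $\lambda$. At such a point, (5) would give

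$$B\,(f^2-g^2)=\det(G\Phi,G\sigma_1\Phi)=O(B^2),\qquad\lambda\to i.$$

Hence $f^2-g^2=\sinh(2\vartheta)/\sinh w=O(w^4)$, that is,

$$2x\sinh w+2it\sinh2w-\beta w=O(w^5).$$

The linear term gives $t=0$ and $x=\beta/2$. The cubic term then gives $x=0$, a contradiction.

If $|v|=2n+1$ at some point, then (6) forces $\Pi_j=\frac12(I+\sigma_1)$ for every $j$. So $G$ commutes with $\sigma_1$ there, which is impossible.

Suppose that $|v(\cdot,0)|$ is even about $x_0$. The function $v(\cdot,0)$ is real and analytic, so by (7) it is itself even about $x_0$. Then $\tilde G(x)=\sigma_1G(2x_0-x)\sigma_1$ satisfies the same $x$-equation as $G$, and $D=G^{-1}\tilde G$ satisfies $D_x=[\Omega_1,D]$.

For real $\lambda$ the matrix $\Omega_1$ is anti-Hermitian, so $\|D-I\|$ does not depend on $x$. By (7) it is zero. Thus $G$ commutes with $\sigma_1$ at $(x_0,0)$, which is again impossible. ∎

### 3.2. Large-order rogue wave solutions

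Let $\omega_*>1/16$ be the unique root of

$$e^{8\omega}=8\sqrt{\pi\omega}\,(n/\omega)^\beta, \tag{8}$$

and set $K=n/\omega_*$ and $x_*=4\omega_*^2/n$. As $L\to\infty$ we have $\omega_*=L/8+O(\log L)$.

**Theorem 2.** *Let $\beta\in(0,1]$ be fixed or depend on $n$, and assume $L=\beta\log n\to\infty$.*

*(a) The height is*

$$M_n(\beta)=(8+o(1))\,\frac{n}{\beta\log n}.$$

*(b) Any points $(x,t)$ at which $|q^{[n]}_\beta|=(1+o(1))M_n(\beta)$ satisfy*

$$x=(1+o(1))\frac{L^2}{16n},\qquad t=o\Big(\frac{L^3}{n^2}\Big).$$

*(c) Locally uniformly in $(\xi,\tau)\in\mathbb R^2$,*

$$\frac1K\,q^{[n]}_\beta\Big(x_*+\frac\xi K,\frac\tau{K^2}\Big)\to e^{i\tau}\operatorname{sech}\xi,$$

*and $K/M_n(\beta)\to1$.*

For bounded $L$ we need the RW of infinite order, in the form of [14, Riemann–Hilbert Problem 2]. For $0<\varepsilon\le1$ and real $X,T$, there is a unique matrix $\mathcal N(\mu)$, analytic off $|\mu|=1$ and tending to $I$ at infinity, with continuous boundary values related by

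$$\mathcal N_{\rm in}=\frac{\mathcal N_{\rm out}}{\sqrt{1+\varepsilon^2}}\begin{pmatrix}1&\varepsilon e^{-2i\chi}\\-\varepsilon e^{2i\chi}&1\end{pmatrix},\qquad \chi=\mu X+\mu^2T-\frac2\mu. \tag{9}$$

Then $\Psi_\varepsilon(X,T)=2i\lim_{\mu\to\infty}\mu\,\mathcal N_{12}$. In [14] this function is written $\Psi(X,T;\mathbf G(\varepsilon,1))$.

**Theorem 3.** *(a) If $n\to\infty$ and $\beta\log n\to L_0<\infty$, then, locally uniformly,*

$$\frac2n\,q^{[n]}_\beta\Big(\frac{2X}n,\frac{2T}{n^2}\Big)\to\Psi_\varepsilon(X,T),\qquad\varepsilon=e^{-L_0}.$$

*(b) There are absolute constants $c,C>0$ such that, for all $n\ge1$ and $\beta\in[0,1]$,*

$$\frac{c\,n}{1+\beta\log n}\le M_n(\beta)\le\frac{C\,n}{1+\beta\log n}.$$

*(c) As $\varepsilon\to0$,*

$$\sup_{\mathbb R^2}|\Psi_\varepsilon|=\frac{16+o(1)}{\log(1/\varepsilon)}.$$

### 3.3. Differences between the symmetric and non-symmetric hierarchies

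Table 1 extends the comparison made in [7] to large orders.

| Family | Even about some $x_0$ ($n\ge2$) | Height | Limiting profile |
|---|---|---|---|
| $\beta=0$ (AP) | yes | $2n+1$ | $\Psi_1$, near $x=0$ |
| $\beta>0$, $L\to L_0$ | no | of order $n$ | $\Psi_{e^{-L_0}}$, near $x=0$ |
| $L\to\infty$ | no | $\sim8n/L$ | sech, at $x\sim L^2/(16n)$ |
| $\beta=1$ (waves of [7]) | no | $\sim8n/\log n$ | sech, at $x\sim(\log n)^2/(16n)$ |

*Table 1. The first row is known [3, 8]. The others follow from Theorems 1–3.*

Up to third order, the non-symmetric waves reach at least 89% of the AP height. Theorem 2 shows that this ratio tends to zero, like $4/\log n$.

The convergence is slow, and at small orders $K$ is a better guide than $8n/\log n$. For $\beta=1$ and $n=2,3$, equation (8) gives $K\approx4.3$ and $5.9$, against the heights $4.695$ and $6.269$ of [7].

## 4. Proofs of the large-order results

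### 4.1. An integral representation

Put $r=f/g$, assume $g\ne0$ at $p=1$, and define

$$\gamma(y)=\operatorname*{Res}_{p=1}\frac{r\,e^{-py}}{B}.$$

Let $\Gamma$ be the operator on $L^2(0,\infty)$ with kernel $\gamma(y+y')$. The following is the Gelfand–Levitan–Marchenko formula [17] for a multiple pole.

**Lemma 1.** *We have*

$$A_{12}=\gamma(0)-\int_0^\infty\gamma\cdot\Gamma^*(I+\Gamma\Gamma^*)^{-1}\gamma\,dy. \tag{10}$$

*Proof.* Write $h^\#(p)=\overline{h(-\bar p)}$. By (5), $G_{22}=BG_{11}^\#$ and $G_{21}=-BG_{12}^\#$. The identity $G\Phi=B\Phi_n$ therefore says that

$$\frac{G_{12}}B+G_{11}\frac rB\qquad\text{and}\qquad G_{11}^\#-\Big(\frac{G_{12}}B\Big)^{\#}\frac rB$$

are regular at $p=1$.

The rational functions $G_{11}-1$ and $G_{12}/B$ vanish at infinity, and have poles only at $p=-1$ and $p=1$ respectively. So

$$G_{11}=1+\int_0^\infty\alpha(y)e^{-py}dy,\qquad \frac{G_{12}}B=\int_0^\infty\eta(y)e^{py}dy,$$

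where $\alpha$ and $\eta$ are polynomials times $e^{-y}$, and $\eta(0)=A_{12}$.

For $\operatorname{Re}p<1$, the principal part at $1$ of a meromorphic function $h$ is

$$-\int_0^\infty e^{py}\operatorname*{Res}_{p'=1}\big[h(p')e^{-p'y}\big]dy.$$

The two regularity conditions thus become $\eta=\gamma+\Gamma\alpha$ and $\alpha=-\Gamma^*\eta$. Solving for $\eta$ and evaluating the first equation at $y=0$ gives (10). ∎

As a check, for $\beta=1$ and $t=0$ we have $r=x+px^2+O(x^3)$. Then (10) gives $v=1+4nx+4n^2x^2+O(x^3)$, in agreement with the explicit solutions of [7] for $n=1,2,3$.

Let $\mathcal C$ be the positively oriented boundary of the half-disc $|z|\le1$, $\operatorname{Re}z\ge0$. For a measure $m$ on $\mathcal C$, let $\mathcal E(m)$ be the right side of (10) formed with $\gamma(y)=\int e^{-zy}dm(z)$. Suppose that $\ell>1$ and that $g$ has no zero in $|p|\le\ell$, $\operatorname{Re}p\ge0$. The residue theorem and a rescaling of $y$ give

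$$A_{12}=\ell\,\mathcal E(m),\qquad dm=\frac rB\Big|_{p=\ell z}\frac{dz}{2\pi i}. \tag{11}$$

**Lemma 2.** *Let $m_k=m_k'+m_k''$. Suppose that the $m_k'$ have uniformly bounded densities that converge almost everywhere. Suppose that the $m_k''$ are supported on the arc $|z|=1$, $|\arg z|\le\pi/4$, have bounded total variation, and converge weakly. Then $\mathcal E(m_k)\to\mathcal E(\lim m_k)$.*

*Proof.* The Laplace transform $\mathcal L:L^2(0,\infty)\to L^2(\mathcal C)$ is bounded. On the diameter this is Plancherel's theorem, and on the semicircle it is Carleson's embedding theorem [18, Ch. II].

A density $\varrho$ contributes $\mathcal L^T\varrho$ to $\gamma$ and $\mathcal L^T\varrho\,\mathcal L$ to $\Gamma$. By dominated convergence, the contributions of $m_k'$ to $\gamma(0)$ converge, those to $\gamma$ converge in $L^2$, and those to $\Gamma$ and $\Gamma^*$ converge strongly. The contributions of $m_k''$ converge in norm, because $z\mapsto e^{-zy}\in L^2$ is continuous on their support.

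Since $\|(I+\Gamma\Gamma^*)^{-1}\|\le1$, the resolvent identity shows that these inverses also converge strongly. We may therefore pass to the limit in (10). ∎

### 4.2. The wave near the origin

Define

$$\mathcal K=\{(X,T):\ |T|\le2,\ |X|\le4-T^2/4\}.$$

**Lemma 3.** *Let $L\to\infty$ and $\omega\to\infty$, with $\omega\le(\frac18+o(1))L$. Put*

$$\ell=\frac n{2\omega},\qquad x=\frac{X\omega^2}n,\qquad t=\frac{T\omega^3}{n^2},$$

*where $(X,T)$ converges to a point of $\mathcal K$. Then (11) applies for large $n$, so that*

$$v=1+\frac n\omega\,\mathcal E(m). \tag{12}$$

*On the diameter of $\mathcal C$, the function $r/B$ is uniformly bounded and tends to zero for each $z\ne0$. Uniformly on the semicircle,*

$$\frac rB=(1+o(1))\Big(\frac\omega{nz}\Big)^\beta\exp\Big\{\omega\Big(Xz+iTz^2+\frac4z\Big)\Big\}+o(1). \tag{13}$$

*Proof.* Choose $\operatorname{Re}w\ge0$ and $|\operatorname{Im}w|\le\pi/2$.

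For $|p|\le2$ we have $\theta\to0$ uniformly. So $g$ is uniformly close to $\sinh(\frac{1+\beta}2w)/\sinh w$, which is bounded away from zero there, uniformly in $\beta$. Thus $g\ne0$ and $r=O(1)$.

For $2\le|p|\le\ell$ write

$$r=\frac{\rho-\zeta}{1-\zeta\rho},\qquad\zeta=e^{-w},\qquad\rho=e^{2u\theta-\beta w}. \tag{14}$$

Here $|\zeta|\le1/|p|$, and $g$ vanishes only where $\zeta\rho=1$. Since $u=p-\zeta$,

$$2u\theta=\omega(Xz+iTz^2)+o(1).$$

On $\mathcal K$ we have $|X|+|T|\le5$. Hence, for large $n$,

$$\log|\rho|\le\tfrac23L\,|p|/\ell-\beta\log|p|+o(1).$$

The right side is convex in $|p|$. It is at most $o(1)$ at $|p|=2$. It tends to $-\infty$ at $p=\ell z$ for each fixed $0<|z|\le1$, because $\beta\log\ell=L-O(\log L)$. So $|\rho|\le3/2$ and $|1-\zeta\rho|\ge1/4$ throughout. This proves (12). It also proves the claim on the diameter, where $|B|=1$.

On the semicircle, $1/B=\exp(4\omega/z+o(1))$ and $e^{-\beta w}=(1+o(1))(2p)^{-\beta}$. Moreover $\zeta\rho\to0$, and $|\zeta/B|\le n^{1/2+o(1)}/\ell\to0$ because $L\le\log n$. Substitution in (14) gives (13). ∎

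*Proof of the limit in Theorem 2(c).* It suffices to consider convergent sequences $(\xi,\tau)$. Apply Lemma 3 with $\omega=\omega_*$, $X=4+\xi/\omega$ and $T=\tau/\omega$. At $z=e^{i\phi}$ the exponent in (13) is $8\omega\cos\phi+\xi z+i\tau z^2$. By Laplace's method and (8),

$$\Big(\frac\omega n\Big)^\beta\int_{-\pi/2}^{\pi/2}e^{8\omega\cos\phi}\frac{d\phi}{2\pi}\sim\Big(\frac\omega n\Big)^\beta\frac{e^{8\omega}}{4\sqrt{\pi\omega}}=2.$$

The density tends to zero uniformly away from $\phi=0$. So Lemma 2 applies with limit $\kappa\,\delta_1$, where $\kappa=2e^{\xi+i\tau}$.

For this measure $\gamma=\kappa e^{-y}$, and $\Gamma$ is $\kappa/2$ times the orthogonal projector onto $e^{-y}$. Therefore

$$\mathcal E(\kappa\delta_1)=\frac{\kappa}{1+|\kappa|^2/4}=e^{i\tau}\operatorname{sech}\xi.$$

Now use (12) and $e^{2it}\to1$. ∎

In particular,

$$M\ge(1-o(1))K=(8-o(1))\,n/L. \tag{15}$$

### 4.3. A constraint valid at every point

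Fix any $(x,t)\in\mathbb R^2$ and put $Q=|q^{[n]}_\beta(x,t)|$. In this subsection $C$ denotes absolute constants.

We identify a traceless matrix $\sum V_k\sigma_k$ with the vector $V\in\mathbb C^3$, write $e_3$ for $\sigma_3$, and use the bilinear dot product. Hermitian matrices correspond to real vectors, and then the operator norm is the Euclidean length.

Define

$$Z=GHG^{-1},\qquad N=i(\lambda^2+1)G_\lambda G^{-1}+nI,\qquad S=N-\tfrac12G\sigma_1G^{-1}.$$

Since $i(\lambda^2+1)(G_j)_\lambda G_j^{-1}=-2\Pi_j$, the matrix $N$ is a sum of $n$ conjugates of the matrices $I-2\Pi_j$. For real $\lambda$ the conjugating matrices are unitary. So $Z$, $N$ and $S$ are real vectors for real $\lambda$, and

$$|Z|=\sqrt{1+\lambda^2},\qquad|N|\le n,\qquad|S|\le n+\tfrac12. \tag{16}$$

At infinity write

$$Z=\lambda e_3+Z_0+Y(\lambda),\qquad Y=Z_1/\lambda+O(\lambda^{-2}).$$

By (5) and (6), $Z_0=i\begin{pmatrix}0&v\\-\bar v&0\end{pmatrix}$. Together with $Z\cdot Z=\lambda^2+1$, this gives

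$$Z_0\cdot e_3=0,\qquad|Z_0|=Q,\qquad Z_1\cdot e_3=\tfrac12(1-Q^2). \tag{17}$$

**Lemma 4.** *The rational function $F=(s-i\beta/2)Z+S$ has no pole in $\operatorname{Im}\lambda\ge0$, and $F(i)\cdot F(i)=(n+\frac12)^2$.*

*Proof.* Only the point $\lambda=i$ is in question. We have $F=N+GF_0G^{-1}$. Differentiating $G\Phi=B\Phi_n$ and using (4) gives

$$F\Phi_n=i(\lambda^2+1)(\Phi_n)_\lambda+\Big(\frac{i\lambda}2-n\Big)\Phi_n. \tag{18}$$

Choose a vector $\Xi$, analytic near $i$, with $\det(\Phi,\Xi)=1$. Then $\det(\Phi_n,G\Xi)=1$, and

$$FG\Xi=i(\lambda^2+1)G_\lambda\Xi+nG\Xi+GF_0\Xi$$

is analytic. So $F$ is analytic at $i$. By (18), the traceless matrix $F(i)$ has the eigenvalue $-(n+\frac12)$. ∎

For $\beta=0$, reflection in the real axis shows that $F$ is a polynomial. The next lemma bounds the deviation from this when $\beta>0$.

**Lemma 5.** *Let $\delta=(M/n)^{1/4}$. The polynomial part of $sZ+S$ at infinity has the form*

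$$P(\lambda)=s(\lambda)(\lambda e_3+Z_0)+4t\lambda Z_1+P_0,\qquad P_0\in\mathbb R^3,$$

*and it satisfies*

$$|P-sZ|\le n(1+C\delta)\ \text{ on }\mathbb R,\qquad|P(i)\cdot P(i)-n^2|\le C\delta n^2. \tag{19}$$

*Proof.* The form of $P$ follows from the expansion of $Z$, since $S$ is bounded at infinity. We prove (19) in three steps.

*Step 1: the size of $Y$.* Let $\operatorname{Im}\lambda=\operatorname{Re}p\ge2M$, and choose $\operatorname{Re}u>0$. If $c_\pm$ are eigenvectors of $\Omega_1$ for the eigenvalues $\pm u$, then $\psi^\pm=e^{\pm ux}Gc_\pm$ solve (2). They tend to zero as $x\to\mp\infty$, and they are eigenvectors of $Z$ for the eigenvalues $\pm iu$.

We apply the classical Weyl-disc argument. Since $|v|\le M$, every solution of (2) satisfies

$$\partial_x\big(|\psi_1|^2-\tfrac14|\psi_2|^2\big)\ge\big(2\operatorname{Re}p-\tfrac52M\big)|\psi_1\psi_2|\ge0.$$

The same bound holds for $\partial_x(\frac14|\psi_1|^2-|\psi_2|^2)$. Hence $|\psi_1^-|\le\frac12|\psi_2^-|$ and $|\psi_2^+|\le\frac12|\psi_1^+|$. So $Z$ is diagonalized by a matrix within distance $\frac12$ of $I$, and $\|Z\|\le3|u|$.

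Now put $R=2\sqrt{nM}$. If $|\lambda|=R$ and $0\le\operatorname{Im}\lambda\le2M$, then

$$|B|^{-2}=\Big(1+\frac{4\operatorname{Im}\lambda}{|\lambda-i|^2}\Big)^n\le e^8,$$

so $\|Z\|\le e^4\|H\|$. Using $Z(\bar\lambda)=Z(\lambda)^\dagger$, we obtain $\|Z\|\le CR$ on the whole circle $|\lambda|=R$.

The maximum principle for $\lambda Y$ gives $|Y|\le CR^2/|\lambda|$ outside this circle. On $[-R,R]$, (16) gives $|Y|\le CR$. Thus

$$\|Y\|_{L^\infty(\mathbb R)}\le C(nM)^{1/2},\qquad\|Y\|_{L^2(\mathbb R)}\le C(nM)^{3/4}. \tag{20}$$

*Step 2: the continuity of $Y$.* We have $Z'=[G_\lambda G^{-1},Z]+G\sigma_3G^{-1}$. By (16), $|Z'|\le1+2n/\sqrt{1+\lambda^2}$ on $\mathbb R$.

Consider a real interval of length $d$, and let $k$ be the minimum of $\sqrt{1+\lambda^2}$ on it. The values of $Z$ at its ends differ by at most

$$\min(2k+2d,\ d+2nd/k)\le2d+2\sqrt{nd}.$$

Therefore

$$|Y(\lambda+d)-Y(\lambda)|\le3|d|+2\sqrt{n|d|},\qquad\lambda,d\in\mathbb R. \tag{21}$$

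*Step 3: a Hilbert transform.* By Lemma 4, the rational function

$$h=F-P+\frac{i\beta}2(\lambda e_3+Z_0)=(sZ+S-P)-\frac{i\beta}2Y$$

is analytic for $\operatorname{Im}\lambda\ge0$, and it vanishes at infinity. On $\mathbb R$, its real part $sZ+S-P$ is therefore, up to sign, $\beta/2$ times the Hilbert transform of $Y$.

Split the Hilbert integral at distance $M$ from its singularity. Use (21) on the inner part, and the Cauchy–Schwarz inequality with (20) on the outer part. Since $M\le3n$,

$$\sup_{\mathbb R}|h|\le C\big(M+(nM)^{1/2}+(nM)^{3/4}M^{-1/2}\big)\le C\delta n.$$

With the bound (16) on $S$, this proves the first inequality in (19). The maximum principle gives $|h(i)|\le C\delta n$, and so $|F(i)-P(i)|\le C\delta n$. Lemma 4 then gives the second inequality. ∎

### 4.4. The global maximum

*Proof of Theorem 2(a) and (b).* Take any points $(x,t)$ with $Q=(1+o(1))M$. By continuity we may assume $t\ne0$. By (15), $Q\ge(8-o(1))n/L\to\infty$. Set

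$$\omega=\frac nQ,\qquad X=\frac{xQ^2}n,\qquad T=\frac{tQ^3}n.$$

We must show that $\omega/L\to1/8$ and $(X,T)\to(4,0)$. It suffices to show that every subsequence has a further subsequence along which this holds.

*Step 1: $X$ and $T$ are bounded.* By (17), the third component of the first inequality in (19) reads

$$\big|P_0\cdot e_3-2t(Q^2-1)\lambda-s(\lambda)\,Y(\lambda)\cdot e_3\big|\le n(1+C\delta),\qquad\lambda\in\mathbb R. \tag{22}$$

Here $|Y\cdot e_3|\le2|\lambda|+1$, by (16). Taking $\lambda=0$ gives $|P_0\cdot e_3|\le Cn+2|t|$.

If $x^2\ge32t^2$, then $s$ has a real zero $\lambda_0$ with $|t\lambda_0|\ge|x|/8$. At this zero, (22) gives $\frac14|x|(Q^2-1)\le Cn+|x|$, so $|X|\le C$. If $x^2<32t^2$, then $|X|\le6|T|/Q$. In both cases $|X|\le C+6|T|/Q$.

Taking $\lambda=Q/8$ in (22) gives

$$\tfrac14|T|\le C+\big(\tfrac1{64}+o(1)\big)|T|+\big(\tfrac1{32}+o(1)\big)|X|.$$

So $T$ and $X$ are bounded, and we may assume $(X,T)\to(X_0,T_0)$.

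*Step 2: $Q=o(n)$.* Otherwise $x=O(n^{-1})$ and $t=O(n^{-2})$ along a subsequence on which $Q\ge cn$. Apply Lemma 3 with $\sqrt L$ in place of $\omega$; the corresponding scaled coordinates tend to $(0,0)$.

The right side of (13) is then at most $e^{-L+O(\sqrt L)}+o(1)$ in modulus. By Lemma 2, $\mathcal E(m)\to0$. So (12) gives $Q=o(n)$, a contradiction. Hence $\omega\to\infty$ and $\delta\to0$.

*Step 3: $(X_0,T_0)\in\mathcal K$.* We have $Q\,s(Q\mu)/n\to\mu(X_0+4T_0\mu)$. By (16) and (19), the polynomials $P(Q\mu)/n$ are bounded on $[-1,1]$. Along a subsequence they converge to

$$V(\mu)=\mu(X_0+4T_0\mu)(\mu e_3+e)+\mu W+a,$$

where

$$e=\lim\frac{Z_0}Q,\qquad W=\lim\frac{4tQZ_1}n,\qquad a=\lim\frac{P_0}n$$

are real vectors.

By (17), $e$ is a unit vector orthogonal to $e_3$, and $W\cdot e_3=-2T_0$. Also $P(i)/n\to V(0)=a$. Thus (19) becomes

$$|a|=1,\qquad|V(\mu)|\le1+\mu^2|X_0+4T_0\mu|\quad(\mu\in\mathbb R). \tag{23}$$

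In particular, $|V|^2$ has no linear term at $\mu=0$, so

$$a\cdot W=-X_0\,a\cdot e. \tag{24}$$

We claim that, when $T_0\ne0$,

$$|W|^2+8T_0\,a\cdot e\le0. \tag{25}$$

If $X_0\ne0$, put $\mu_0=-X_0/(4T_0)$. Then (23) and (24) give

$$1\ge|a+\mu_0W|^2=1+\mu_0^2\big(|W|^2+8T_0\,a\cdot e\big).$$

If $X_0=0$, the left side of (25) is the coefficient of $\mu^2$ in $|V|^2$, and (23) says that $|V|^2\le1+O(|\mu|^3)$. This proves the claim.

Since $|W|\ge2|T_0|$, we conclude that $|a\cdot e|\ge|T_0|/2$. This is trivially true also for $T_0=0$. Therefore

$$|T_0|\le2,\qquad|a\cdot e_3|\le\sqrt{1-T_0^2/4}\le1-T_0^2/8.$$

If $X_0=0$, the step is complete. Otherwise $t/x=T/(XQ)\to0$, and $s$ has a real zero with $4t\lambda_0=-(1+o(1))x$. Evaluating (22) there and passing to the limit gives $|a\cdot e_3+X_0/2|\le1$. Hence $|X_0|\le4-T_0^2/4$.

*Step 4: the sharp constant.* Lemma 3 now applies with $\omega=n/Q$, and (12) reads $v=1+Q\,\mathcal E(m)$. Since $|v|=Q\to\infty$, we have $|\mathcal E(m)|\to1$.

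For $z=e^{i\phi}$ with $|\phi|\le\pi/2$, Step 3 gives

$$\begin{aligned}\operatorname{Re}\Big(X_0z+iT_0z^2+\frac4z\Big)&=(X_0+4-2T_0\sin\phi)\cos\phi\\&\le\big(8-\tfrac14T_0^2-2T_0\sin\phi\big)\cos\phi\\&\le(8+4\sin^2\phi)\cos\phi\ \le\ 8.\end{aligned}$$

Equality throughout requires $\phi=0$, $T_0=0$ and $X_0=4$.

The prefactor in (13) has modulus $e^{-L+O(\log L)}$, and $\omega\le(\frac18+o(1))L$. We may assume that $\omega/L$ converges. If its limit were less than $1/8$, or if $(X_0,T_0)\ne(4,0)$, then (13) would tend to zero uniformly. Lemma 2 would give $\mathcal E(m)\to0$, a contradiction.

So $\omega\sim L/8$ and $(X_0,T_0)=(4,0)$. This proves (a) and (b). It also gives $K/M\to1$, which completes (c). ∎

### 4.5. The transition to rogue waves of infinite order

*Proof of Theorem 3.* (a) Let $x=2X/n$ and $t=2T/n^2$, with $(X,T)$ convergent. Apply the construction of section 3.1 to the vector $(r^\circ,1)^T$, where $r^\circ=\varepsilon e^{2p\theta}$, and call the resulting matrices $G^\circ$ and $A^\circ$. Formula (11) holds for them too, because Lemma 1 uses only (5).

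We first identify the limit of $A^\circ_{12}/n$, following the argument of [9] for multiple-pole solitons. By (5), the matrix

$$G^\circ\begin{pmatrix}1&0\\0&1/B\end{pmatrix}\begin{pmatrix}1&r^\circ/B\\-(r^\circ)^\#B&1\end{pmatrix}$$

is entire. Put $\lambda=n\mu/2$. Then $G^\circ\operatorname{diag}(1,1/B)$ is the exterior solution of (9) with $e^{4i/\mu}$ replaced by $1/B$. On $|\mu|=1$ we have $1/B\to e^{4i/\mu}$ uniformly. The small-norm theorem for Riemann–Hilbert problems therefore gives $4A^\circ_{12}/n\to\Psi_\varepsilon(X,T)$.

Now use (11) with $\ell=n$. For $|p|\le2$, the function $r$ is bounded and $g\ne0$, as in Lemma 3. For $2\le|p|\le n$ we have $|\rho|\le e^{C|p|/n}$ in (14), so $|\zeta\rho|\le3/4$ for large $n$. For each fixed $z\ne0$ we have $\zeta\to0$ and $e^{-\beta w}\to\varepsilon$.

Thus $r/B$ and $r^\circ/B$ are uniformly bounded on $\mathcal C$ and have the same limit almost everywhere. Lemma 2 gives $A_{12}-A^\circ_{12}=o(n)$, which proves (a).

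(b) At the origin $r^\circ\equiv\varepsilon$, so every projector in $G^\circ$ projects onto $(\varepsilon,1)^T$. Hence $\Psi_\varepsilon(0,0)=8\varepsilon/(1+\varepsilon^2)>0$.

Every sequence of pairs $(n,\beta)$ has a subsequence on which either $n$ is constant, or $n\to\infty$ and $L$ converges, or $L\to\infty$. In each case $(1+L)M/n$ stays between two positive constants. This follows from $1\le M\le2n+1$, part (a) and Theorem 2(a).

(c) Let $\varepsilon_k\to0$ and $L_k=\log(1/\varepsilon_k)$, and take arbitrary points $(X_k,T_k)$. For fixed $k$, set $\beta=L_k/\log n$ and let $n\to\infty$. By (8), $nx_*/2=2\omega_*^2$ stays bounded.

By part (a) we may choose $n_k$ so large that $\beta\le1$ and the error in (a) is at most $L_k^{-2}$, both at $(X_k,T_k)$ and at $(2\omega_*^2,0)$. Along this sequence, Theorem 2(a) and (c) give

$$|\Psi_{\varepsilon_k}(X_k,T_k)|\le\frac{16+o(1)}{L_k},\qquad|\Psi_{\varepsilon_k}(2\omega_*^2,0)|=\frac{16+o(1)}{L_k}.$$

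Since the points $(X_k,T_k)$ were arbitrary, (c) follows. ∎

## 5. Conclusion

The RWs of He, Guo, Zhang and Chabchoub are non-symmetric at every order $n\ge2$. Their height is asymptotically $8n/\log n$, and it is realized to leading order by a sech pulse near $x=(\log n)^2/(16n)$. Within the family (3), the quantity $\beta\log n$ decides the behaviour: the height is proportional to $n$ exactly when this quantity stays bounded. Any fixed asymmetry $\beta>0$, however small, therefore destroys the linear growth of the AP hierarchy.

We have determined the height to leading order only. It remains open whether the pulse at $x_*$ is exactly the highest peak for all large $n$.
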